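\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\nh}[1]{\textup{(NH$_{#1}$)}}
\newcommand{\fne}[1]{\textup{(F$n$HE$_{#1}$)}}
\newcommand{\sft}[1]{\textup{(S$_{#1}$)}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Near-homeomorphisms without partitions]
{Near-homeomorphisms of N\"obeling manifolds\\ without partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{N\"obeling manifold, near-homeomorphism, soft map}
\subjclass{Primary: 55M10; Secondary: 54F45}

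\begin{abstract}
We give an elementary proof of the theorem of Chigogidze and Nag\'orko
that a sufficiently well controlled $n$-homotopy equivalence of
$n$-dimensional N\"obeling manifolds is close to a homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The N\"obeling space $\nu^n$ consists of those points of
$\mathbb{R}^{2n+1}$ that have no more than $n$ rational coordinates.
Polish spaces locally homeomorphic to it are called $n$-dimensional
N\"obeling manifolds. A topological characterization of $\nu^n$ was
established by S.~Ageev~\cite{ageev}, M.~Levin~\cite{levin} and
A.~Nag\'orko~\cite{nagorko}, in each case through a long study of
partitions. Building on this theory, A.~Chigogidze and
A.~Nag\'orko~\cite{cn} determined which maps of N\"obeling manifolds
are close to homeomorphisms. In this note we prove their theorem
directly.

Throughout, covers are open, polyhedra are countable and locally
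finite, $I=[0,1]$, and $n\geq1$.\footnote{For $n=0$ the condition
\fne{\cU} below is void unless one also asks that $fg$ be $\cU$-close
to the identity. With that addition Theorem~\ref{T:main} is immediate:
let $\cV$ be a refinement of $\cU$ by disjoint nonempty clopen sets,
and note that each $V\in\cV$ and its preimage are both homeomorphic to
the irrationals.} A set is \emph{$\cU$-small} if it lies in a member
of~$\cU$. Two maps are \emph{$\cU$-$n$-homotopic} if their compositions
with any map defined on a polyhedron of dimension less than $n$ are
joined by a homotopy with $\cU$-small tracks.

\begin{defin}
Let $f\colon X\to Y$ be a map and $\cU$ a cover of $Y$. A
\emph{$k$-problem} for $f$ consists of a compact polyhedral pair
$(B,B_0)$ with $\dim B\leq k$ and maps $\varphi\colon B_0\to X$,
$\psi\colon B\to Y$ with $f\varphi=\psi|B_0$. We consider three
conditions.
\begin{itemize}
\item[] \nh{\cU}\quad Some homeomorphism $X\to Y$ is $\cU$-close
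to~$f$.
\item[] \fne{\cU}\quad For some $g\colon Y\to X$, the map $fg$ is
$\cU$-$n$-homotopic to $\id_Y$ and the map $gf$ is
$f^{-1}(\cU)$-$n$-homotopic to $\id_X$.
\item[] \sft{\cU}\quad In every $n$-problem for $f$, the map $\varphi$
has an extension $\Phi\colon B\to X$ with $f\Phi$ $\cU$-close
to~$\psi$.
\end{itemize}
A map that satisfies \sft{\cU} is called \emph{$\cU$-soft}.
\end{defin}

Our goal is the main result of \cite{cn}.

\begin{thm}\label{T:main}
Let $\cU$ be a cover of an $n$-dimensional N\"obeling manifold $Y$.
There is a cover $\cV$ of $Y$ such that \fne{\cV} implies \nh{\cU} for
all $n$-dimensional N\"obeling manifolds $X$ and all maps
$f\colon X\to Y$.
\end{thm}

The corresponding results for Hilbert cube and Hilbert space manifolds
are due to Ferry~\cite{ferry}, and for Euclidean manifolds to Chapman
and Ferry~\cite{cf}. The proof in \cite{cn} rests on the two principal
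constructions of the memoir \cite{nagorko}: raising the regularity of
a closed cover, and passing from isomorphic partitions to a
homeomorphism. A second argument in \cite{cn}, which applies only to
$UV^{n-1}$-maps, uses $Z$-set unknotting and the open embedding
theorem.

We use none of these results, nor the characterization theorem. We
need only the basic fact that a N\"obeling manifold is an
\emph{$\mathcal N_n$-space}, that is, a Polish $ANE(n)$-space of
dimension $n$ into which every map from a Polish space of dimension at
most $n$ can be approximated, within any cover, by closed embeddings
(see \cite[Chapter~5]{chibook} and \cite[Section~2.4]{nagorko}). Since
\fne{\cV} implies \sft{\st\cV} (Lemma~\ref{L:fne}),
Theorem~\ref{T:main} is a consequence of the following statement.

\begin{thm}\label{T:soft}
For every cover $\cU$ of an $\mathcal N_n$-space $Y$ there is a cover
$\cV$ such that every $\cV$-soft map from an $\mathcal N_n$-space into
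$Y$ is $\cU$-close to a homeomorphism.
\end{thm}

The point of the proof is that a fairly soft map has approximate
inverses that are as soft as we please.

\begin{pro}\label{P:inverse}
For every cover $\cU$ of an $\mathcal N_n$-space $Y$ there is a cover
$\cV$ with the following property. If $X$ is a separable metric space,
$f\colon X\to Y$ is $\cV$-soft and $\cW$ is any cover of $X$, then
there is a $\cW$-soft map $g\colon Y\to X$ with $fg$ $\cU$-close to
$\id_Y$.
\end{pro}

We prove this in Section~\ref{S:inverse} by writing down a formula
for~$g$. Inverting again and again produces two sequences of maps that
converge to mutually inverse homeomorphisms (Section~\ref{S:main}).
No homeomorphism between N\"obeling manifolds is needed before that
limit is taken. The characterization and open embedding theorems come
out as a corollary (Section~\ref{S:char}).

Several of the ideas have a history. The limiting argument is the
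approximate intertwining familiar from inverse limits \cite{miod} and
$C^*$-algebras \cite{elliott}. Improving a highly connected map to a
$UV^k$-map is the subject of a theorem of Bestvina and Walsh, whose
controlled version for homology manifolds, by Bryant, Ferry and
Mio~\cite{bfm}, is a close relative of Proposition~\ref{P:inverse}.
Telescopes play a part like that in Lemma~\ref{L:telescope} in
\cite{ferry} and in the resolution theorem of \cite{levin}.
Lemma~\ref{L:poly} is a version of the small object argument, and
Lemma~\ref{L:collar} is an approximate form of the collaring of
$Z$-sets. In infinite dimensions, a short proof of Toru\'nczyk's
characterization theorems was given by Dijkstra, Levin and van
Mill~\cite{dlm}; it starts from the existence of a model space.

\section{Preliminaries}

Let $Y$ carry a continuous pseudometric. We call $f\colon X\to Y$
\emph{approximately $k$-soft} if in every $k$-problem and for every
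$\eps>0$ the map $\varphi$ has an extension $\Phi\colon B\to X$ with
$f\Phi$ $\eps$-close to~$\psi$. Only compact polyhedral pairs are
tested. Hence, for metric $Y$, a map is approximately $n$-soft exactly
when it is $\cU$-soft for all~$\cU$. In a $k$-problem we may assume
that $\dim B_0<k$, by deleting the open $k$-simplices of $B_0$ from
both $B$ and $B_0$. If $f$ is $\cU$-soft and $f'$ is
$f^{-1}(\cU)$-soft, then $ff'$ is $\st\cU$-soft.

We use the following standard facts. Recall that the $ANE(n)$-spaces
are the metric $LC^{n-1}$-spaces \cite[Chapter~V]{hu}.

\begin{enumerate}
\item[(F1)] Every cover $\cU$ of an $ANE(n)$-space $Y$ admits a cover
$\cV$ such that $\st\cV$ refines $\cU$ and the following holds. If $C$
is a metric space with $\dim C\leq n$, $C_0\subset C$ is closed and
$x\colon C\to Y$ is a map, then every map $C_0\to Y$ that is
$\cV$-close to $x|C_0$ extends over $C$ to a map $\cU$-close to~$x$
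\cite[Proposition~4.1.7]{chibook}. We then write $\cV\ll\cU$.

\item[(F2)] If $O$ is a separable $ANE(n)$-space with $\dim O\leq n$,
then $\id_O$ can be approximated, within any cover, by maps that
factor through polyhedra of dimension at most~$n$
\cite[Theorem~2.1.12]{chibook}.

\item[(F3)] Let $(B,B_0)$ be a compact polyhedral pair, $\cU$ a cover
of a space $X$ and $\Phi_0\colon B\to X$ a map. If
$\varphi\colon B_0\to X$ is homotopic to $\Phi_0|B_0$ with $\cU$-small
tracks, then $\varphi$ extends to a map $\cU$-close to $\Phi_0$.
(Retract $B\times I$ onto $B\times\{0\}\cup B_0\times I$, changing the
first coordinate very little.)

\item[(F4)] Let $f$ be a \emph{$UV^{n-1}$-map} into a metric space: its
image is dense, and each neighborhood $U$ of each point contains a
neighborhood $U'$ such that spheres of dimension less than $n$ in
$f^{-1}(U')$ contract in $f^{-1}(U)$. Then $f$ is approximately
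$n$-soft. (Given a cover $\cW_n$, choose $\cW_{n-1},\dots,\cW_0$ so
that each member of $\st\cW_{j-1}$ serves as $U'$ for some
$U\in\cW_j$. Subdivide $B$ until the $\psi$-images of simplices are
$\cW_0$-small, and extend $\varphi$ one skeleton at a time.)

\item[(F5)] Given a cover $\cU$ of a Polish space, there is a
compatible complete metric in which points at distance at most $1$ are
$\cU$-close. (Add $\sum_j|\xi_j(x)-\xi_j(y)|$ to a complete metric,
where $\{\xi_j\}$ is a locally finite partition of unity subordinate
to~$\cU$.)
\end{enumerate}

\begin{lem}\label{L:fne}
A map that satisfies \fne{\cV} is $\st\cV$-soft.
\end{lem}
\begin{proof}
In an $n$-problem with $\dim B_0<n$, the map $\varphi$ is homotopic to
$gf\varphi=g\psi|B_0$ with $f^{-1}(\cV)$-small tracks. By (F3) it has
an extension $\Phi$ with $f\Phi$ $\cV$-close to $fg\psi$. The latter
map is $\cV$-close to $\psi$, because a point has dimension less
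than~$n$.
\end{proof}

The other three lemmas of this section are also routine.

\begin{lem}\label{L:poly}
Let $Z$ be a topological space with a continuous separable
pseudometric, let $\cW$ be a cover of $Z$ by sets open in this
pseudometric, and let $k\geq0$. There are an approximately $k$-soft map
$\pi\colon P\to Z$ and a strong deformation retraction, with
$\pi^{-1}(\cW)$-small tracks, of $P$ onto a polyhedron $A$ of dimension
at most~$k$. In particular, if $k=n$, then $\pi|A$ is $\st\cW$-soft.
\end{lem}
\begin{proof}
We build compact polyhedra $\emptyset=M_0\subset M_1\subset\cdots$ of
dimension at most $k$ and compatible maps $\pi_i\colon M_i\to Z$.
Consider the $k$-problems for $\pi_i$ with $\dim B_0<k$. There are
countably many types of pairs $(B,B_0)$. For each of them the problems
form a separable space under uniform convergence, in which those with
piecewise linear $\varphi$ are dense by (F3). Put a countable dense set
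of piecewise linear problems on a list. To obtain $M_{i+1}$, take one
problem listed so far, attach the mapping cylinder of $\varphi$ to
$M_i$, and glue $B$ to its free end. Extend $\pi_i$ by $\pi_i\varphi$
on the cylinder and by $\psi$ on~$B$. Schedule the steps so that every
listed problem is eventually treated.

The telescope $M=\bigcup_iM_i\times[i,i+1]$ is a locally finite
polyhedron of dimension at most $k+1$, and the $\pi_i$ define a map
$\pi\colon M\to Z$. Given a $k$-problem for $\pi$, slide $\varphi$
into some $M_i\times\{i\}$ and choose a nearby listed problem
$(\varphi',\psi')$. Move $\varphi$ to $\varphi'$ by a short homotopy,
slide it to the stage where this problem was treated, and then slide
it across the mapping cylinder. Only the short homotopy changes the
composition with~$\pi$. The final map extends to a map $\Phi_0$ with
$\pi\Phi_0=\psi'$. By (F3), $\pi$ is approximately $k$-soft.

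Triangulate $M$ with $\pi^{-1}(\cW)$-small simplices. Let $A$ be the
$k$-skeleton and $P$ the complement of the barycenters of the
$(k+1)$-simplices. Then $\pi|P$ is approximately $k$-soft by general
position, and $P$ deforms radially onto~$A$.
\end{proof}

\begin{lem}\label{L:retract}
For every cover $\cU$ of an $\mathcal N_n$-space $Y$ there is a cover
$\cV$ with the following property. If $A$ is a polyhedron of dimension
at most $n$ and $a\colon A\to Y$ is $\cV$-soft, then $A$ can be
identified with a closed subset of $Y$ so that, for some retraction
$r\colon Y\to A$, both $r$ and $ar$ are $\cU$-close to $\id_Y$.
\end{lem}
\begin{proof}
Take $\cV=\cV_0\ll\cV_1\ll\dots\ll\cV_{2n+4}=\cU$ and identify $A$ with
its image under a closed embedding $\cV_0$-close to~$a$. Choose a
retraction $r_0\colon N\to A$ of an open neighborhood so small that
$ar_0$ is $\cV_0$-close to the inclusion. Let $N'\subset N$ be a closed
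neighborhood of $A$ in~$Y$. By (F2) there are a polyhedron $Q$ with
$\dim Q\leq n$ and maps $\kappa\colon Y\setminus A\to Q$,
$\rho\colon Q\to Y\setminus A$ such that $\rho\kappa$ is $\cV_0$-close
to the identity and $d(\rho\kappa(y),y)<d(y,A)$. Triangulate $Q$ so
that some subcomplex $Q_0$ lies between $\rho^{-1}(N')$ and
$\rho^{-1}(N)$.

We extend $R=r_0\rho\colon Q_0\to A$ over the skeleta of $Q$. Suppose
that $aR$ is $\cV_{2j}$-close to $\rho$ on the boundary of a
$j$-simplex outside $Q_0$. By (F1), $aR$ extends over the simplex to a
map $\cV_{2j+1}$-close to~$\rho$. By softness, $R$ then extends so that
$aR$ is $\cV_{2j+2}$-close to~$\rho$.

Let $r$ be $R\kappa$ off $A$ and the identity on~$A$. It is continuous
because $R\kappa=r_0\rho\kappa$ near~$A$. The map $ar$ is
$\cV_{2n+3}$-close to $\id_Y$ and $\cV_0$-close to~$r$.
\end{proof}

\begin{lem}\label{L:push}
Let $A$ be a closed locally compact subset of an $\mathcal N_n$-space
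$Y$, let $N$ be an open neighborhood of $A$ and let $\cG$ be a cover
of~$Y$. There is a map $\theta\colon Y\to Y$ that is $\cG$-close to
$\id_Y$, fixes $Y\setminus N$ pointwise, and satisfies
$A\cap\overline{\theta(Y)}=\emptyset$.
\end{lem}
\begin{proof}
Suppose first that $A$ is compact. Take closed neighborhoods
$N''\subset\operatorname{int}N'$ and $N'\subset N$ of $A$, and refine
$\cG$ so that no member meets both $N''$ and $Y\setminus N'$. Let
$\cG'\ll\cG$ and let $\iota\colon Y\times\mathbb N\to Y$ be a closed
embedding $\cG'$-close to the projection. For some $j$ the closed set
$\iota(Y\times\{j\})$ misses~$A$. Put $\theta=\iota(\cdot,j)$ on $N'$
and $\theta=\id$ off $N$, and extend by (F1). Then
$\theta(Y)\subset\iota(Y\times\{j\})\cup(Y\setminus N'')$.

If $A$ is the union of a discrete family of compacta, do this for all
of them at once inside a discrete family of neighborhoods, by moves so
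small that each of these neighborhoods is carried into itself. In
general $A$ is the union of two such sets. Push off the first, and
then push off the second by a move so small that the image still
misses a neighborhood of the first.
\end{proof}

\section{Proof that soft maps have arbitrarily soft inverses}
\label{S:inverse}

Lemmas \ref{L:poly} and \ref{L:retract} will allow us to replace $X$ by
a polyhedron $L\subset Y$ with a retraction $u\colon Y\to L$ close to
the identity. We must turn $u$ into an arbitrarily soft map. First we
find a space that maps softly to both $Y$ and~$L$. Next we obtain from
it a homotopy that is itself a soft map. Finally we perform this
homotopy, very slowly, on approaching a closed subset of~$Y$. The
auxiliary spaces $E$ and $Z$ below need not be metrizable. Path spaces
carry the compact-open topology.

\begin{lem}\label{L:telescope}
For every cover $\cS$ of an $\mathcal N_n$-space $Y$ there is a cover
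$\cV$ with the following property. If $u\colon Y\to L$ is a retraction
$\cV$-close to $\id_Y$, then there are a space $E$, approximately
$n$-soft maps $p\colon E\to Y$ and $q\colon E\to L$, and a continuous
family of paths $K(e)$ in $L$ from $q(e)$ to $up(e)$ such that each set
$\{p(e)\}\cup K(e)(I)$ is $\cS$-small.
\end{lem}
\begin{proof}
Take $\cV\ll\cS_2\ll\cS_1\ll\cS$. Let $\Gamma$ be the space of paths
$\gamma$ in $Y$ for which $\gamma(I)\cup u\gamma(I)$ is $\cS$-small. It
contains every constant path $c(y)$ and every subpath of each of its
members.

Apply Lemma~\ref{L:poly} to $Y$ and $\cV$ with $k=n-1$, obtaining
$\pi\colon P\to Y$ and $A\subset P$. For every open $V\subset Y$,
\begin{equation}\label{E:conn}
\pi\colon\pi^{-1}(V)\to V\quad\text{is an $(n-1)$-connected map.}
\end{equation}
Indeed, a disc of dimension less than $n$ in $V$ lifts approximately,
extending any given lift of its boundary, and by (F1) a good enough
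approximation is homotopic to the disc in $V$ relative to the boundary.

By (F1) for $A\times I$, there is a homotopy from $\pi|A$ to $u\pi|A$
that is $\cS_2$-close to the stationary homotopy at $\pi|A$. For
$z\in P$ let $D_0(z)$ be the path from $\pi(z)$ to $u\pi(z)$ that
follows the $\pi$-image of the deformation track of $z$, then this
homotopy, and then the $u\pi$-image of the track backwards. It lies in
the $\cS_2$-star of a point, so it is $\cS_1$-small and belongs
to~$\Gamma$. Put
\[
\omega(z)=uD_0(z),\qquad D(z)=D_0(z)*\omega(z)^{-1}.
\]
As $\omega(z)$ is a loop in $L$, the path $D(z)\in\Gamma$ also runs
from $\pi(z)$ to $u\pi(z)$, and $uD(z)=\omega(z)*\omega(z)^{-1}$.

Form $E$ from copies $\Gamma_0,\Gamma_1,\dots$ of $\Gamma$ and disjoint
cylinders $P\times[i,i+1]$, $i\geq0$, by gluing the ends of the $i$th
cylinder according to the rules
\[
(z,i)\sim c(\pi(z))\in\Gamma_i,\qquad (z,i+1)\sim D(z)\in\Gamma_{i+1}.
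\]
There is an evident height function $E\to[0,\infty)$. Define
\[
p(\gamma)=\gamma(0),\quad q(\gamma)=u\gamma(1),\qquad
p(z,s)=\pi(z),\quad q(z,s)=u\pi(z).
\]
These formulas respect the gluing. Let $K(\gamma)=(u\gamma)^{-1}$. On
the cylinders let $K(z,i+s)$ go along $\omega(z)|[0,s]$ and back. Then
$K$ is continuous and has the required endpoints and size.

Let $\rho$ be either $p$ or $q$, and let $U$ be open in its target. The
target is $LC^{n-1}$ and $\rho$ is onto. By (F4) it therefore suffices
to show that a map $\varphi\colon S^k\to\rho^{-1}(U)$, $k<n$, is
null-homotopic whenever $\rho\varphi$ is null-homotopic in~$U$.

If $\rho=p$, put $V=U$ and call $\gamma(0)$ the \emph{marked end}
of~$\gamma$. If $\rho=q$, put $V=u^{-1}(U)$ and mark $\gamma(1)$
instead. In both cases $\rho^{-1}(U)$ is assembled from cylinders on
$\pi^{-1}(V)$ and copies of the space $\Gamma^V$ of paths in $\Gamma$
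whose marked end lies in~$V$. Shrinking paths to their marked ends
deforms $\Gamma^V$ onto $c(V)$. So by \eqref{E:conn} the lower
attaching map $c\pi\colon\pi^{-1}(V)\to\Gamma^V$ is $(n-1)$-connected.
Its mapping cylinder is the part of $\rho^{-1}(U)$ between heights $i$
and $i+\frac12$. Hence a $k$-sphere lying at heights at least $i$ can
be compressed out of this part to height $i+\frac12$, and then slid on
to height $i+1$.

Choose $m$ such that $\varphi$ has height at most $m$, and apply these
moves for $i=0,\dots,m$. This carries $\varphi$ to a sphere of paths of
the form $D(z)$ in $\Gamma_{m+1}$. The marked end of $D(z)$ is $\pi(z)$
if $\rho=p$ and $u\pi(z)$ if $\rho=q$. In both cases it equals
$\rho(D(z))$, so it lies in~$U$. Shrinking the paths, we deform
$\varphi$ into $c(U)\subset\Gamma_{m+1}$, which $\rho$ maps
homeomorphically onto~$U$. There it contracts.
\end{proof}

\begin{lem}\label{L:homotopy}
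In the situation of Lemma~\ref{L:telescope}, suppose that $L$ is a
polyhedron. Then there are a space $Z$ and approximately $n$-soft maps
$a\colon Z\to Y$ and $H\colon Z\times I\to L$ such that
$H(\cdot,0)=ua$ and every $H(\cdot,t)$ is $\st\cS$-close to~$a$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the space of $\cS$-small paths in $L$. For every
compact metric pair $(C,C_0)$ it has the following property.
\begin{enumerate}
\item[$(*)$] A family $\gamma\colon C_0\to\Lambda$ extends over $C$,
with any prescribed extension of its initial points. The same is true
with terminal points in place of initial points.
\end{enumerate}
Indeed, Borsuk's homotopy extension theorem extends $\gamma$ to a
family of paths in $L$ with the prescribed initial points. These paths
are $\cS$-small over a neighborhood of~$C_0$. Replace $\gamma(b)(s)$ by
$\gamma(b)(\mu(b)s)$, where $\mu\colon C\to I$ is $1$ on $C_0$ and $0$
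off that neighborhood.

Let $Z$ be the space of pairs $(e,\Theta)$, where $e\in E$ and
$t\mapsto\Theta_t$ is a path in $\Lambda$ with $\Theta_0=K(e)$ and
$\Theta_t(0)=q(e)$ for all~$t$. Put
\[
a(e,\Theta)=p(e),\qquad H(e,\Theta,t)=\Theta_t(1).
\]
Then $H(\cdot,0)=ua$, and both $p(e)$ and $\Theta_t(1)$ are $\cS$-close
to $q(e)$.

In an $n$-problem for $a$, write $\varphi=(e,\Theta)$. Extend $e$ over
$B$ by the softness of~$p$. Then extend $\Theta$ by $(*)$ for the pair
$(B\times I,\,B\times\{0\}\cup B_0\times I)$.

In an $n$-problem for $H$, write $\varphi=(e,\Theta,t)$ and put
$\gamma(b)=\Theta(b)_{t(b)}$ for $b\in B_0$. By $(*)$, extend $\gamma$
over $B$ with terminal points~$\psi$. By the softness of $q$, extend
$e$ over $B$ with $qe(b)$ very close to $\gamma(b)(0)$. Now (F1), used
for $L$ in dimension $n+1$, lets us change $\gamma$ slightly, and not
at all on $B_0$, so that $\gamma(b)(0)=qe(b)$. Since $B$ is compact,
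the paths remain $\cS$-small, and their terminal points are as close
to $\psi$ as we wish. Extend $t$ over $B$ so that $t>0$ off~$B_0$.
Finally, extend $\Theta$ over $B\times I$ by $(*)$, prescribing the
values $Ke$ on $B\times\{0\}$, the given values on $B_0\times I$, and
the values $\gamma$ on the graph of~$t$. The resulting extension $\Phi$
satisfies $H\Phi(b)=\gamma(b)(1)$.
\end{proof}

\begin{lem}\label{L:collar}
Let $u$ be a map from an $\mathcal N_n$-space $Y$ to a polyhedron $L$.
Let $a\colon Z\to Y$ and $H\colon Z\times I\to L$ be approximately
$n$-soft, with $H(\cdot,0)=ua$. For all covers $\cS$ of $Y$ and $\cW$
of $L$ there is a $\cW$-soft map $h\colon Y\to L$ such that each $h(y)$
has the form $H(z,t)$ with $a(z)$ $\cS$-close to~$y$.
\end{lem}
\begin{proof}
Metrize $L$ by (F5) for $\cW$, and put $\eps=1/25$. Choose covers
$\cG_0\ll\cG_{-1}\ll\dots\ll\cG_{-5}$ of $Y$ such that $\cG_{-5}$
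refines $\cS$ and $u(\cG_{-5})$ has mesh less than~$\eps$.

Give $Z$ the separable pseudometric
$d(a(z),a(z'))+\sup_td(H(z,t),H(z',t))$. Lemma~\ref{L:poly} provides an
arbitrarily soft map into $Z$ from a polyhedron $A$ of dimension at
most~$n$. Pull $a$ and $H$ back along it, keeping their names. We may
thus assume that every $n$-problem for $H\colon A\times I\to L$ can be
solved within $2\eps$, and that $a\colon A\to Y$ is soft enough for
Lemma~\ref{L:retract} to apply with the cover~$\cG_0$. So $A$ is a
closed subset of $Y$, and there is a retraction $r\colon Y\to A$ with
$r$ and $ar$ both $\cG_0$-close to $\id_Y$. In particular,
\begin{equation}\label{E:bottom}
d\bigl(H(r(y),0),u(y)\bigr)<\eps\qquad\text{for all }y\in Y.
\end{equation}
Identify $A\times[0,\infty]$ with $A\times I$ by
$(z,t)\mapsto(z,1-\exp(-\eta(z)t))$, where the continuous function
$\eta>0$ is so small that, in the new parameter,
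\begin{equation}\label{E:slow}
d\bigl(H(z,t),H(z,t')\bigr)<\eps\qquad\text{whenever }|t-t'|\leq1.
\end{equation}

\emph{Definition of $h$.} For $i\geq1$ we choose covers
$\cG_i\ll\cG_{i-1}$ of mesh less than $1/i$, and write $N_i$ for the
star of $A$ in $\cG_i$. Choose $\cG_1$ so that
\begin{equation}\label{E:top}
\sup_td\bigl(H(r(y),t),H(r(y'),t)\bigr)<\eps
\qquad\text{whenever $y$, $y'$ are $\cG_1$-close.}
\end{equation}
Given $\cG_i$, obtain $\theta_i$ from Lemma~\ref{L:push} for $A$, $N_i$
and $\cG_i$. Then take $\cG_{i+1}$ so fine that $N_{i+1}$ misses
$\theta_i(Y)$ and $r|N_{i+1}$ is $\cG_i$-close to the inclusion. As
$\overline{N_{i+1}}\subset N_i$, there is a map
$\lambda_i\colon Y\to I$ equal to $1$ on $N_{i+1}$ and to $0$
off~$N_i$. The sum $\lambda=\sum_{i\geq1}\lambda_i$ is a continuous map
$Y\to[0,\infty]$ with the following properties.
\begin{enumerate}
\item[(a)] If $\lambda(y)>i$, then $r(y)$ is $\cG_i$-close to $y$
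\ ($i\geq-5$).
\item[(b)] If $y$ is $\cG_i$-close to a point of $A$, then
$\lambda(y)\geq i-1$ \ ($i\geq-5$).
\item[(c)] $\lambda\theta_i\leq i$, and $\theta_i(y)=y$ if
$\lambda(y)<i-1$ \ ($i\geq1$).
\end{enumerate}
Define
\[
h(y)=H\bigl(r(y),\lambda(y)\bigr).
\]
The values of $h$ have the required form.

\emph{Softness of $h$.} Consider an $n$-problem for $h$. The map
$(r\varphi,\lambda\varphi)$ extends to a map
$(x,t)\colon B\to A\times[0,\infty]$ with $H(x,t)$ within $2\eps$
of~$\psi$. We shall extend $\varphi$ to a map $\Phi$ that follows $x$
while $\lambda\Phi$ follows~$t$.

Say that a map $\Phi$ from a closed subset of $B$ into $Y$ has
\emph{type $(i,j)$} if it is $\cG_i$-close to $x$ and
$\lambda\Phi\leq j$. If $i\geq-3$ and $j\geq\max(i,0)$, such a map
extends over any larger closed set to a map of type $(i-2,j+2)$. To see
this, take an extension $\cG_{i-1}$-close to $x$ by (F1), compose it
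with $\theta_{j+2}$, and use~(c).

Let $m\geq0$ be an integer. By (a), $\varphi$ has type $(m-1,m)$ on
$B_0\cap t^{-1}(m)$. Extend it over $t^{-1}(m)$ with type $(m-3,m+2)$.
When this has been done for all $m$, the map has type $(m-3,m+3)$ on
the part of $t^{-1}[m,m+1]$ where it is defined. Extend it over
$t^{-1}[m,m+1]$ with type $(m-5,m+5)$. On $t^{-1}(\infty)$ put
$\Phi=x$. Since the meshes of the $\cG_i$ tend to zero, $\Phi$ is
continuous, and by (a) it agrees with $\varphi$ on
$B_0\cap t^{-1}(\infty)$.

We compare $h\Phi$ with $H(x,t)$. They coincide on $t^{-1}(\infty)$. On
$t^{-1}[m,m+1]$ we have $|\lambda\Phi-t|\leq7$ by~(b). If $m\geq6$,
then $\Phi$ is $\cG_1$-close to $x=rx$ there, so by \eqref{E:slow} and
\eqref{E:top} the distance is at most $8\eps$. If $m\leq5$, then
$\lambda\Phi\leq10$, $t\leq6$, and $\Phi$ is $\cG_{-5}$-close to~$x$.
By \eqref{E:bottom} and \eqref{E:slow}, the successive distances
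between
\[
h\Phi,\quad H(r\Phi,0),\quad u\Phi,\quad ux,\quad H(x,0),\quad H(x,t)
\]
are then at most $10\eps$, $\eps$, $\eps$, $\eps$ and $6\eps$. In all
cases $h\Phi$ is within $21\eps<1$ of $\psi$, and so is $\cW$-close
to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:inverse}]
Choose $\cS$ such that $\st(\st\cS)$ refines $\cU$. Let $\cV_1$ be a
refinement of $\cS$ given by Lemma~\ref{L:telescope} for $\cS$, let
$\cV_2$ be given by Lemma~\ref{L:retract} for $\cV_1$, and choose $\cV$
such that $\st\cV$ refines $\cV_2$. These choices involve only $Y$
and~$\cU$.

Given $f$ and $\cW$, take a cover $\cW'$ of $X$ that refines
$f^{-1}(\cV)$ and whose star refines~$\cW$. By Lemma~\ref{L:poly} there
is a $\cW'$-soft map $\beta\colon L\to X$ from a polyhedron of
dimension at most~$n$. Then $f\beta$ is $\cV_2$-soft. By
Lemma~\ref{L:retract} we may regard $L$ as a closed subset of $Y$, with
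a retraction $u$ such that $u$ and $f\beta u$ are $\cV_1$-close to
$\id_Y$. In particular $f\beta$ is $\cS$-close to the inclusion.

Lemmas \ref{L:homotopy} and \ref{L:collar} now give a
$\beta^{-1}(\cW')$-soft map $h\colon Y\to L$, and $g=\beta h$ is
$\cW$-soft. For $y\in Y$ write $h(y)=H(z,t)$ as in
Lemma~\ref{L:collar}. Consecutive terms of the sequence $y$, $a(z)$,
$h(y)$, $fg(y)$ are $\st\cS$-close. Hence $fg$ is $\cU$-close to
$\id_Y$.
\end{proof}

\section{Proof that \fne{\cV} implies \nh{\cU}}
\label{S:main}

By Lemma~\ref{L:fne} it is enough to prove Theorem~\ref{T:soft}.
Metrize $Y$ by (F5) for~$\cU$. Let $\cU_0$ be a cover of $Y$ of mesh
less than $\frac12$, and let $\cV=\cV_0$ be the cover that
Proposition~\ref{P:inverse} assigns to~$\cU_0$.

Let $f_0\colon X\to Y$ be a $\cV_0$-soft map from an
$\mathcal N_n$-space, and fix a complete metric on~$X$. Write $X_k=Y$
for even $k$ and $X_k=X$ for odd~$k$. Suppose that we have a cover
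$\cU_k$ of $X_k$, the cover $\cV_k$ assigned to it by
Proposition~\ref{P:inverse}, and a $\cV_k$-soft map
$f_k\colon X_{k+1}\to X_k$. Choose a cover $\cU_{k+1}$ of $X_{k+1}$
such that both $\cU_{k+1}$ and $f_k(\cU_{k+1})$ have mesh less than
$2^{-k-2}$, and let $\cV_{k+1}$ be assigned to it. The proposition
gives a $\cV_{k+1}$-soft map $f_{k+1}\colon X_k\to X_{k+1}$ with
$f_kf_{k+1}$ $\cU_k$-close to the identity. This continues the
induction.

In the uniform metric we have
\[
d(f_k,f_{k+2})\leq d(f_k,f_kf_{k+1}f_{k+2})
+d(f_kf_{k+1}f_{k+2},f_{k+2})\leq2^{-k-2}+2^{-k-1}.
\]
So the maps $f_{2k}$ converge uniformly to a map $F\colon X\to Y$ with
$d(f_0,F)\leq1$, and the maps $f_{2k+1}$ converge uniformly to a map
$G\colon Y\to X$. By uniform convergence and the continuity of $F$,
\[
FG(y)=\lim_kf_{2k}f_{2k+1}(y)=y\qquad\text{for all }y\in Y.
\]
In the same way $GF=\id_X$. Thus $F$ is a homeomorphism $\cU$-close
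to~$f_0$. This proves Theorems \ref{T:soft} and~\ref{T:main}.\qed

\medskip
In view of (F4), it follows as well that approximately $n$-soft maps
and $UV^{n-1}$-maps between $n$-dimensional N\"obeling manifolds are
near-homeomorphisms.

\section{An alternative proof of the characterization theorem}
\label{S:char}

Since Theorem~\ref{T:soft} concerns arbitrary $\mathcal N_n$-spaces, it
also yields the characterization and open embedding theorems of
\cite{nagorko}.

\begin{cor}
Every $\mathcal N_n$-space $Y$ is homeomorphic to an open subset
of~$\nu^n$.
\end{cor}
\begin{proof}
Let $\cV$ be given by Theorem~\ref{T:soft} for the cover $\{Y\}$, and
let $\st\cV'$ refine~$\cV$. By Lemma~\ref{L:poly} there is a
$\cV'$-soft map $L\to Y$ from a polyhedron of dimension at most~$n$.
Embed $L$ as a closed subpolyhedron of $\mathbb R^{2n+1}$, and let $O$
be an open regular neighborhood of it. The inclusion
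$O\cap\nu^n\to O$ and the natural retraction $O\to L$ are
$UV^{n-1}$-maps. By (F4), the composition $O\cap\nu^n\to O\to L\to Y$
is $\cV$-soft, so Theorem~\ref{T:soft} applies to it.
\end{proof}

\end{document}
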